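\documentclass[twocolumn,amsmath,amssymb,aps,prl]{revtex4-1}
\usepackage{bm}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\XX}{\mathbf{X}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\dvv}{\delta\mathbf{v}}
\newcommand{\NN}{\mathcal{N}}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{Cross section for acoustic vortex capture in superfluid thin films}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the cross section for a vortex in a uniform superflow to be captured by a circular repulsive pin through the emission of sound, a process previously mapped by simulation. A matched asymptotic expansion of the two-dimensional Gross-Pitaevskii equation gives the cross section as an integral over a single conservative trajectory, with no adjustable parameters. At low flow velocity $v$ the result is universal: $\sigma=C\hbar v/mc^2$ for every pin radius, height and profile, where $m$ is the particle mass, $c$ is the speed of sound, and $147.6<C<150.5$. An unbounded film therefore has no minimum velocity for pinning. The capture window instead recedes from the pin as $v^{-1/3}$. For weak pins we treat all velocities up to the unpinning velocity $u_c$, which we obtain without a fitted screening length. Their cross section vanishes as $(u_c-v)^{3/2}$, and at fixed velocity it saturates as the pin radius grows.
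\end{abstract}

\maketitle

\textit{Introduction}---A superflow decays when quantized vortices move across it, and defects that hold the vortices in place delay this decay. Pinning thus sets the critical currents of type-II superconductors~\cite{blatter}, shapes vortex motion in helium films~\cite{sachkou}, and underlies the standard picture of pulsar glitches~\cite{anderson}. A pin must both catch a vortex and keep it. The unpinning velocity, which measures the second ability, has been estimated from image models with a fitted core length~\cite{freire,stockdale} and from an empirical fit to simulations~\cite{liu}. Catching a vortex requires a loss of energy, and is usually modelled with a prescribed friction~\cite{schwarz,sedrakian}.

In a film at zero temperature the energy can only go into sound. Stockdale, Reeves and Davis~\cite{stockdale} simulated a vortex scattering from a pin and found two routes to capture: a radiative ``fall-on'', and the creation of a vortex pair inside the pin. They concluded that capture stops below some flow velocity, and that large pins are inefficient for their size. Their analytical theory is conservative, so these conclusions are numerical. The sound emitted by a vortex in prescribed motion is well understood~\cite{arovas,lundh,vinen,parker}, but to our knowledge it has not been used to predict capture. Which vortices does a pin catch, and how does the answer depend on the flow and on the pin?

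In this Letter, we answer these questions analytically for an arbitrary circular pin in a slow flow, and for a weak pin at any velocity below unpinning. We combine the acoustic self-force with the theory of separatrix crossing~\cite{melnikov}, in the spirit of capture by gravitational radiation~\cite{hansen}. We find a universal cross section that is linear in the velocity and has no threshold. For weak pins we also find the unpinning velocity, the law by which the capture window closes, and its dependence on pin size. The reduction to an equation for the vortex position is an asymptotic expansion whose neglected terms we estimate; it is not a convergence theorem. No simulations are used.

\textit{Model}---We adopt the scattering geometry of Ref.~\cite{stockdale} in an unbounded film. Lengths, velocities and potentials are measured in units of the healing length $\xi=\hbar/mc$, the sound speed $c$ and $\mu=mc^2$, and the background density is one. The Gross-Pitaevskii equation (GPE) is then
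\begin{equation}
i\partial_t\psi=\left[-\tfrac12\nabla^2+V(r)+|\psi|^2-1-\tfrac12v^2\right]\psi ,
\label{gpe}
\end{equation}
with $\psi\sim e^{i(vx+\theta)}$ at infinity. The pin $V(r)\ge0$ is bounded and decays at least exponentially. An example is the pin of Ref.~\cite{stockdale},
\begin{equation}
V(r)=\tfrac12V_0\left\{1+\tanh[(R-r)/w]\right\}.
\label{pin}
\end{equation}
A positive vortex at $\XX=(X,Y)$ arrives from $X=-\infty$ with impact parameter $y_0$, and there is no incoming sound. It is captured if it passes from an open trajectory to a closed one. The cross section $\sigma$ is the width of the range of $y_0$ for which this happens.

\textit{Hydrodynamic approximation}---In both of our limits the vortex moves, at leading order, according to~\cite{SM}
\begin{equation}
\dot\XX=v\,\hat{\mathbf x}-u(|\XX|)\,\hat{\bm\theta},
\label{eom}
\end{equation}
where $u(r)$ is the orbital speed induced by the pin. This motion conserves the energy
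\begin{equation}
H=2\pi vY+U(|\XX|),\qquad U(r)=-2\pi\!\int_r^\infty\! u\,dr' .
\label{H}
\end{equation}

\textit{1. Slow flow (any pin):} Let $v\to0$ with the pin fixed. The trajectories that decide capture then stay far from the pin, which acts as a dipole polarized by the vortex:
\begin{equation}
u(r)=\frac{\alpha}{r^3},\qquad
\alpha\ge\int_0^\infty\frac{1-n_p}{1+n_p}\,2r\,dr>0 .
\label{alpha}
\end{equation}
Here $\alpha$ is the polarizability and $n_p(r)$ is the density without vortex or flow. The bound is an equality for the density step used in Ref.~\cite{stockdale}. The only length left in Eq.~(\ref{eom}) is
\begin{equation}
a=(\alpha/v)^{1/3}.
\end{equation}

\textit{2. Weak pin (any $v<u_c$):} Let the pin height $V_0\to0$ with its shape and $v/V_0$ fixed. If $f(r)$ is the amplitude profile of a free vortex, then
\begin{equation}
U(|\XX|)=-\int d^2r\;V(r)\left[1-f^2(|\rr-\XX|)\right].
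\label{U}
\end{equation}
This expression retains the vortex core, so it needs no cutoff at the edge of the pin. We assume that $u=U'/2\pi$ rises to one nondegenerate maximum, at $r=r_c$, and then decays. The unpinning velocity is $u_c=u(r_c)$. For the pin (\ref{pin}) with $R\gg w,1$ we obtain~\cite{SM}
\begin{align}
u_c&=\frac{V_0}{4\pi w}\int d^2r\,[1-f^2(r)]\sech^2\frac yw
\nonumber\\
&\simeq\frac{V_0}{4w}\ln(5.54\,w)\qquad(w\gg1).
\label{uc}
\end{align}
Reference~\cite{stockdale} gives $u_c=V_0(1/4w+1/2\delta)$ with a fitted screening length $\delta$. Equation~(\ref{uc}) removes this parameter for weak pins, and shows that it must grow with $w$.

The phase portrait is the same in the two limits. There is a saddle on the negative $y$ axis, at the outer root $r_s$ of $u(r)=v$, with energy $H_s$. One branch of the separatrix arrives at the saddle from upstream, and another leaves it downstream. The remaining two join in a loop that encloses the pinned trajectories, which have $H<H_s$. If $L$ is the size of this loop, the frequencies of the motion are of order $\epsilon=v/L$, which is small in both limits.

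\textit{Transition to pinning}---The emitted wavelengths are of order $1/\epsilon\gg L$. The vortex is therefore a compact acoustic dipole, of moment $\PP=2\pi(Y,-X)$. Matching its near field to an outgoing wave adds a uniform stream to the right side of Eq.~(\ref{eom})~\cite{SM}:
\begin{equation}
\dvv(t)=\frac1{4\pi}\int_{-\infty}^t\dddot{\PP}(t')\,\ln\frac{t-t'}{t_0}\,dt' .
\label{dv}
\end{equation}
This term is equivalent to the complex vortex mass of Arovas and Freire~\cite{arovas} at low frequency. The constant $t_0$ is not universal~\cite{thouless}, but it drops out of what follows.

The energy now changes at the rate $\dot H=-\dot\PP\cdot\dvv$. One circuit of the loop costs
\begin{equation}
\Delta=\frac{\pi^2}{2}\NN[\dot\XX],\qquad
\NN[g]\equiv\int\frac{d\omega}{2\pi}\,|\omega|\,|\tilde g(\omega)|^2,
\label{loss}
\end{equation}
where $\tilde g=\int g\,e^{i\omega t}dt$ and $\XX(t)$ is the loop solution of Eq.~(\ref{eom}). Notice that $\NN$ is unchanged by a rescaling of time, $g(t)\to g(\kappa t)$.

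A vortex starts with $H=2\pi vy_0$. If it is close to the separatrix, it reaches the saddle with $H-H_s=2\pi v(y_0-y_-)$, where the constant $y_-\simeq H_s/2\pi v$ absorbs the loss during the approach. For $y_0<y_-$ it turns downstream and escapes. For $y_0>y_-$ it follows the outside of the loop and returns to the saddle with its energy reduced by $\Delta$. It is then inside the loop if $2\pi v(y_0-y_-)<\Delta$, and otherwise escapes. The capture window is thus $y_-<y_0<y_-+\sigma$, with
\begin{equation}
\sigma=\frac{\Delta}{2\pi v}=\frac{\pi}{4v}\,\NN[\dot\XX].
\label{sigma}
\end{equation}
This is our central result. It is strictly positive whenever the loop exists, and its relative error is $O(1/\ln^2\epsilon)$ or smaller~\cite{SM}. Pair creation does not occur on open trajectories in either limit, so Eq.~(\ref{sigma}) is the total cross section. We now evaluate it in three regimes.

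\textit{1. Slow flow:} In terms of $Z=(X+iY)/a$ and $\tau=vt/a$, Eq.~(\ref{eom}) becomes $Z'=1-iZ/|Z|^4$. The saddle is at $Z=-i$, and $H_s=-3\pi va$. Since $\dot X+i\dot Y=vZ'$ and $\NN$ ignores the time scale, the length $a$ cancels from Eq.~(\ref{sigma}). Restoring units,
\begin{equation}
\sigma\simeq C\,\frac{\hbar v}{mc^2},\qquad
y_-\simeq-\frac32\left(\frac{\hbar\alpha}{mv}\right)^{1/3},
\label{universal}
\end{equation}
where
\begin{equation}
C=\frac18\int|k|\,|F(k)|^2dk,\qquad F(k)=\oint e^{ik\tau}dZ .
\end{equation}
The pin determines where the window lies, but has no effect on its width.

The loop is a trisectrix of Maclaurin. For $|s|<\sqrt3$,
\begin{gather}
Z=\frac{i(1-is)^2}{2(1+is)},\qquad Z'=1+\frac{8}{(1+is)^3},\nonumber\\
\tau=\frac1{\sqrt3}\ln\frac{\sqrt3+s}{\sqrt3-s}-\frac s2 .
\label{loop}
\end{gather}
These relations are verified using $|Z|^2=(1+s^2)/4$, $dZ/ds=2(1+is)^{-2}-1/2$ and $d\tau/ds=(1+s^2)/(6-2s^2)$.

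We write $|k|=k+2\max(-k,0)$ and split $C=C_0+C_1$ accordingly. Parseval's theorem gives $C_0=-(\pi/4)\,\mathrm{Im}\oint\overline{Z'}\,dZ'$. With $s=\tan\varphi$ we have $Z'-1=8\cos^3\!\varphi\,e^{-3i\varphi}$, and so
\begin{equation}
C_0=48\pi\!\int_{-\pi/3}^{\pi/3}\!\cos^6\!\varphi\,d\varphi=10\pi^2+9\sqrt3\,\pi\approx147.67 .
\end{equation}

The remainder is $C_1=\frac14\int_0^\infty k|F(-k)|^2dk\ge0$. To bound it, we move the $s$ contour in $F(-k)$ into the lower half plane, onto the arc $1+is=2e^{i\beta}$, $|\beta|<\pi/3$. The integrand is analytic and bounded in the region swept out. On the arc $Z=2i(\cos\beta-1)$, and the logarithm in Eq.~(\ref{loop}) has constant imaginary part $-\pi/3$. Hence
\begin{equation}
b\equiv-\mathrm{Im}\,\tau=\frac{\pi}{3\sqrt3}+\frac12-\cos\beta,\qquad|dZ|=2|db| .
\end{equation}
The arc covers the interval from $b_0=b_1-\frac12$ to $b_1=\pi/(3\sqrt3)$ twice. For $k>0$ it follows that $|F(-k)|\le4(e^{-kb_0}-e^{-kb_1})/k$, and Frullani's integral gives
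\begin{equation}
C_1\le4\ln\frac{(b_0+b_1)^2}{4b_0b_1}<2.75 .
\end{equation}
We conclude that
\begin{equation}
147.6<C<150.5 .
\label{C}
\end{equation}

Equations~(\ref{universal}) and (\ref{C}) show that the low-velocity threshold inferred in Ref.~\cite{stockdale} is absent in an unbounded film. As $v$ decreases, the window narrows and moves away from the pin, but it does not close. For example, a strong pin of radius $4\xi$ has $\alpha\approx16\xi^2$. At $v=0.002c$ the leading-order window is $0.3\xi$ wide and lies near $y_0=-30\xi$, where a scan in a finite channel could easily miss it. The outward drift is consistent with the captures at $y_0<-R$ seen in the slower flows of Ref.~\cite{stockdale}.

\textit{2. Near unpinning:} For a weak pin with $v\to u_c$, the saddle approaches the stable fixed point at radius $r_f$. The loop shrinks to a $\sech^2$ pulse, for which $\NN$ can be evaluated exactly~\cite{SM}:
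\begin{equation}
\sigma\simeq\frac{270\,\zeta(5)}{\pi^4}\,\frac{r_s-r_f}{r_c}\,(u_c-v).
\label{threshold}
\end{equation}
Here $\zeta$ is the Riemann zeta function and $r_s-r_f\simeq[8(u_c-v)/|u''(r_c)|]^{1/2}$. The window closes as $(u_c-v)^{3/2}$. At any fixed $v/u_c<1$, a sufficiently weak pin can therefore catch vortices as well as hold them.

\textit{3. Large pins:} Finally, let $R\to\infty$ at fixed $w$ and $v/u_c$ for the weak pin (\ref{pin}). Near the edge $u(R+\eta)$ tends to a function $u_\infty(\eta)$. The loop hugs a piece of the edge of length $O(\sqrt R)$, and in the stretched time $t\sqrt{v/R}$ it obeys~\cite{SM}
\begin{equation}
\eta''=v-u_\infty(\eta),\qquad\sigma\to\frac{\pi}{4v}\,\NN[\eta''] .
\label{large}
\end{equation}
The limit is finite, positive and independent of $R$. The vortex accelerates more gently along a larger pin, but for longer, and it radiates the same total energy. Thus $\sigma/R\propto1/R$, which turns the numerical trend of Ref.~\cite{stockdale} into a scaling law for weak pins.

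\textit{Conclusions and outlook}---We have reduced the acoustic capture of a vortex to an integral over the separatrix. Every repulsive circular pin has the same cross section in a sufficiently slow flow, about $149\,\hbar v/mc^2$. For weak pins the same formula applies up to the unpinning velocity. At a fixed fraction of that velocity, $N$ well-separated large pins present $N$ times the cross section of a single pin with the same total area.

The theory does not cover strong pins at $v\gtrsim0.1c$, where pair creation matters, nor the final plunge of a captured vortex onto a strong pin. Testing Eq.~(\ref{universal}) requires a system much wider than $a$ in which sound does not return to the vortex. A mutual friction coefficient $\gamma$ adds $(4\pi+3\sqrt3)\gamma a$ to the cross section~\cite{SM}, so sound dominates when $\gamma\ll8\epsilon$, with $\epsilon=v\xi/ca$. The two contributions scale as $v$ and $v^{-1/3}$, which could separate acoustic from thermal losses in experiments with individually controlled vortices~\cite{kwon}. Since Eq.~(\ref{universal}) does not involve the vortex core, we also expect it to apply to smooth helium films, with $c$ the speed of third sound.

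\clearpage
\onecolumngrid
\begin{center}
\textbf{\large Supplemental Material for:\\
Cross section for acoustic vortex capture in superfluid thin films}
\end{center}
\twocolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section*{Conservative equation of motion}

\subsubsection{Slow flow}

Let $n_p(r)$ be the ground-state density with the pin present and the fluid at rest. Since $V\ge0$ and $V\not\equiv0$, the maximum principle gives $0<n_p<1$. A slow uniform stream $\mathbf u_0$ changes the density only at second order. At first order the phase therefore obeys $\nabla\cdot(n_p\nabla\Phi)=0$, for a pin of any size or height. Writing $\Phi=\chi(r)\,\mathbf u_0\cdot\hat\rr$ gives
\begin{equation}
(rn_p\chi')'=n_p\chi/r,\qquad\chi\to r+\alpha/r ,
\end{equation}
with $\chi$ regular at the origin. This defines $\alpha$.

The function $G=rn_p\chi'/\chi$ is positive and satisfies $rG'=n_p-G^2/n_p$. The combination $A=r^2(1-G)/(1+G)$ runs from $A(0)=0$ to $A(\infty)=\alpha$, and
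\begin{equation}
A'=2r(1-n_p)\frac{1+G^2/n_p}{(1+G)^2}\ge2r\,\frac{1-n_p}{1+n_p}.
\end{equation}
The last step is the Cauchy-Schwarz inequality $(1+G)^2\le(1+n_p)(1+G^2/n_p)$. Integration gives the bound in Eq.~(\ref{alpha}), which is of Hashin-Shtrikman type~\cite{hashin}. Inside a density step $G=n_p$, so equality holds.

A vortex at a large distance $r$ produces the stream $\mathbf u_0=-\hat{\bm\theta}/r$ at the pin, where $\hat{\bm\theta}$ is evaluated at the vortex. This stream is perpendicular to the line joining the two. The induced dipole therefore returns the velocity $\alpha\mathbf u_0/r^2=-\alpha\hat{\bm\theta}/r^3$ at the vortex, which gives Eqs.~(\ref{eom}) and (\ref{alpha}).

We have neglected the dipole induced by the imposed flow, the higher multipoles of the pin, and the $1/2r^2$ density tail of the vortex. At $r\sim a$ each is a relative correction $O(a^{-2})=O(v^{2/3})$, up to logarithms. By Eq.~(\ref{loop}) the loop encloses the disc $r<a/2$, so these estimates hold on all open trajectories. The ambient speed at the pin is then at most $v+2/a\to0$, which rules out pair creation.

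\subsubsection{Weak pin}

We use the standard solvability argument~\cite{pismen}. Put $\psi=e^{ivx}[\psi_0(\rr-\XX)+\psi_1]$, where $\psi_0=fe^{i\theta}$ and $\psi_1$, $v$ and $\dot\XX$ are $O(V_0)$. At first order Eq.~(\ref{gpe}) reads
\begin{equation}
-i(\dot\XX-v\hat{\mathbf x})\cdot\nabla\psi_0=\mathcal L\psi_1+V\psi_0 ,
\end{equation}
where $\mathcal L\psi_1=(-\frac12\nabla^2+2f^2-1)\psi_1+\psi_0^2\psi_1^*$. This operator is symmetric under the real inner product, and $\mathcal L\,\partial_j\psi_0=0$.

We multiply by $\partial_j\psi_0^*$, integrate, and take twice the real part. The boundary terms vanish, because $\nabla\psi_0=O(1/r)$ and $\psi_1$ carries no uniform flow at this order. Since
\begin{equation}
\mathrm{Im}\!\int d^2r\,\partial_x\psi_0^*\,\partial_y\psi_0=2\pi\!\int_0^\infty\! ff'\,dr=\pi ,
\end{equation}
and $\int V\partial_jf^2\,d^2r=-\partial U/\partial X_j$ with $U$ given by Eq.~(\ref{U}), we find
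\begin{equation}
2\pi(\dot X-v)=\partial_YU,\qquad2\pi\dot Y=-\partial_XU .
\end{equation}
This is Eq.~(\ref{eom}). The field near the pin differs from a free vortex by $O(V_0)$, so no pairs are created.

\section*{Radiation reaction}

We follow the matching procedure of vortex sound theory~\cite{howe}. In the region $L\ll r\ll1/\epsilon$, write the phase as $vx+\theta+\phi$. Expanding the phase of the displaced vortex gives
\begin{equation}
\phi\simeq\frac{Xy-Yx}{r^2}=-\frac{\PP\cdot\hat\rr}{2\pi r}.
\label{near}
\end{equation}
The pin changes $\PP$ by a relative amount $O(\alpha/a^2)$ or $O(V_0)$ in the two limits.

For $r\sim1/\epsilon$ the linearized GPE reduces to $\partial_t^2\phi=\nabla^2\phi$. Advection by the stream, advection by the vortex, and quantum pressure give relative corrections $O(v)$, $O(\epsilon)$ and $O(\epsilon^2)$, up to logarithms. For time dependence $e^{pt}$, with $p=-i\omega+0^+$, the outgoing solution that matches Eq.~(\ref{near}) is
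\begin{equation}
\phi=-\frac{p}{2\pi}K_1(pr)\,\PP\cdot\hat\rr .
\label{outer}
\end{equation}
Its inner expansion follows from
\begin{equation}
pK_1(pr)=\frac1r+\frac{p^2r}{2}\left(\ln\frac{pr}{2}+\gamma_E-\frac12\right)+\dots
\end{equation}
Terms polynomial in $p$ are local in time and belong to the expansion of the near field. The first nonlocal term is proportional to $r\ln p$. It is the potential of a uniform stream,
\begin{equation}
\dvv=-\frac{p^2}{4\pi}\left[\ln(pt_0)+\gamma_E\right]\PP ,
\label{dvp}
\end{equation}
which advects the vortex. A change of $t_0$ only adds a local term. Equation~(\ref{dv}) follows from
\begin{equation}
\int_0^\infty e^{-pt}\ln(t/t_0)\,dt=-\frac{\ln(pt_0)+\gamma_E}{p}.
\end{equation}
Up to logarithms $|\dvv|\sim\epsilon v$, and we treat it to first order.

Other multipoles are weaker. The particle number in the near field varies by $O(vL)$, so the monopole has strength $O(\epsilon vL)=O(v^2)$ and radiates an energy $O(v^4)$. The quadrupole has moment $O(L^2)$ and radiates $O(\epsilon^4L^4)=O(v^4)$. The dipole radiates $O(v^2)$.

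With $\dvv$ included, $2\pi(\dot\XX-\dvv)=(\partial_YH,-\partial_XH)$, and hence $\dot H=-\dot\PP\cdot\dvv$. On the loop $\dot\PP$ decays exponentially as $t\to\pm\infty$. The real part of $-p[\ln(pt_0)+\gamma_E]/4\pi$ is $|\omega|/8$, so Parseval's theorem gives
\begin{equation}
\Delta=\int\dot\PP\cdot\dvv\,dt=\tfrac18\NN[\dot\PP]=\tfrac12\pi^2\NN[\dot\XX] ,
\label{work}
\end{equation}
independently of $t_0$.

Two checks are available. First, $|K_1(pr)|^2\to\pi/(2|\omega|r)$ at large $r$, so the energy $\int dt\oint(\partial_t\phi)^2r\,d\theta$ carried away by the wave (\ref{outer}) equals Eq.~(\ref{work}). Second, for motion on a circle of radius $r_0$ at frequency $\Omega$, Eq.~(\ref{dvp}) gives the known power $\pi^2\Omega^3r_0^2/2$~\cite{lundh,vinen,parker}.

\section*{Width of the capture window}

Here we justify the steps leading to Eq.~(\ref{sigma}).

\subsubsection{Conservative corrections}

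Some of the local corrections to Eq.~(\ref{eom}) are larger than $\dvv$, so we must check that they cannot open the loop. Equation~(\ref{gpe}) and the flow at infinity are invariant under
\begin{equation}
\psi(x,y,t)\to-\psi^*(-x,y,-t).
\end{equation}
Only the outgoing-wave condition breaks this symmetry, and it does so through the nonlocal terms. Once higher time derivatives are eliminated perturbatively, the local corrections therefore give a planar flow that is invariant under $(X,t)\to(-X,-t)$.

The saddle of this flow lies on $X=0$. One unstable branch crosses $X=0$ transversally, as it does without the corrections, and by reflection it returns to the saddle. The loop thus stays closed at every order. Local corrections shift $y_-$, but they affect $\sigma$ only through small relative changes in $\Delta$ and in $\partial H/\partial y_0$.

\subsubsection{Passage near the saddle}

The energy $H$ varies on the scale $vL$, while $\Delta\sim v^2=\epsilon vL$. Trajectories that stay away from the separatrix therefore remain open as $\epsilon\to0$.

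A trajectory with $|H-H_s|\sim\Delta$ passes the saddle at a distance of order $L\sqrt\epsilon$. It lingers there for a time $T\simeq\lambda^{-1}\ln(1/\epsilon)$, where $\lambda\sim\epsilon$ is the growth rate at the saddle. The stream $\dvv$ displaces the saddle by only $O(\epsilon L)$. The sign of $H-H_s$ at closest approach thus selects the outgoing branch, except for a vanishing fraction of the window.

All trajectories in the window converge to the same incoming branch as $\epsilon\to0$. Their losses along it are finite, since $\ddot\PP=O(|t|^{-4})$ far upstream, and differ from one another by $o(\Delta)$. This common loss is absorbed in $y_-$. Equation~(\ref{dv}) remains valid on the incoming branch if the multipole expansion is centred on the vortex: in any time interval the vortex covers only a fraction $O(v)$ of the distance covered by sound.

\subsubsection{Memory of the approach}

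Sound in two dimensions has a long tail, so the approach still acts on the vortex during the loop. The approach changes $\dot\PP$ by $2\pi v\hat{\mathbf y}$. By Eq.~(\ref{dv}), a time $t$ later it leaves the stream $\dvv_{\rm in}\simeq v\hat{\mathbf y}/2t$. The loop begins and ends at the saddle value $\PP_s$, so the extra loss is
\begin{equation}
\int\dot\PP\cdot\dvv_{\rm in}\,dt=-\int(\PP-\PP_s)\cdot\frac{d\,\dvv_{\rm in}}{dt}\,dt .
\end{equation}
The factor $\PP-\PP_s$ is $O(L)$ during a time $O(1/\lambda)$ around $t\simeq T$, and decays exponentially outside it. The integral is therefore $O(vL/\lambda T^2)=O(\Delta/\ln^2\epsilon)$. This is the error quoted in the main text. The other errors vanish as powers of $\epsilon$.

Once the vortex is inside the loop, each further revolution radiates a positive energy, and the vortex moves deeper into the region of closed trajectories.

\section*{Weak pins}

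Throughout this section the limit $V_0\to0$ is taken first, at fixed pin shape and fixed $v/u_c$.

\subsubsection{Unpinning velocity}

For $R\to\infty$ the edge of the pin (\ref{pin}) is straight, and differentiating Eq.~(\ref{U}) gives
\begin{equation}
u_\infty(\eta)=\frac{V_0}{4\pi w}\int d^2r\,[1-f^2(r)]\sech^2\frac{y-\eta}{w}.
\end{equation}
This is a convolution of two even, single-peaked functions of $y$, so it is itself even and single peaked. Its maximum $u_\infty(0)$ is the first line of Eq.~(\ref{uc}).

For the second line we use the known energy of a vortex in a disc of large radius $D$. With $\hbar=m=1$ and unit interaction strength, it is $\pi\mu\ln(1.464\sqrt{2\mu}\,D)$~\cite{pethick}. Its derivative with respect to $\mu$ is the number of missing particles, so at $\mu=1$
\begin{equation}
\int_{r<D}(1-f^2)\,d^2r\simeq\pi\ln(1.464\sqrt{2e}\,D).
\end{equation}
For the strip $|y|<D$ we replace $D$ by $D/|\sin\theta|$ and average over $\theta$, which doubles the argument of the logarithm. The function $\sech^2(y/w)$ is a superposition of strips with $D=wq$ and weight $-(\sech^2q)'\,dq$. The mean $\ell$ of $\ln q$ under this weight is the constant term in
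\begin{align}
\int_0^\infty\! q^{s-1}\sech^2\!q\,dq&=2^{2-s}(1-2^{2-s})\,\Gamma(s)\,\zeta(s-1)\nonumber\\
&=1/s+\ell+O(s).
\end{align}
Thus $\ell=-\frac73\ln2-\gamma_E-12\zeta'(-1)\approx-0.2095$, and $2\times1.464\sqrt{2e}\,e^\ell\approx5.54$.

At $w=3$ the logarithmic form gives $u_c=0.23V_0$, against $0.19V_0$ from the fit $\delta=4.5$ of Ref.~\cite{stockdale}. That fit was made at $R=20$ and finite $V_0$, so it is not a direct test of the limit.

\subsubsection{Near unpinning}

With $(X,Y)=r(\sin\vartheta,-\cos\vartheta)$, Eq.~(\ref{eom}) gives
\begin{gather}
\dot r=v\sin\vartheta,\qquad r\dot\vartheta=v\cos\vartheta-u,\\
\dot X=v-u\cos\vartheta,\qquad\dot Y=-u\sin\vartheta .
\label{cart}
\end{gather}
If the loop is confined to $|\vartheta|\ll1$ and $|\eta|\ll r_c$, where $\eta=r-r_c$, then
\begin{equation}
\ddot\eta\simeq\frac{v}{r_c}\left[v-u(r_c+\eta)\right].
\label{newton}
\end{equation}

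Let $\nu=u_c-v$ be small, and put $\eta_s=(r_s-r_f)/2$. Then $v-u\simeq\nu(\eta^2/\eta_s^2-1)$, and the loop is
\begin{equation}
\eta=\eta_s(1-3\sech^2\kappa t),\qquad\kappa^2=\frac{v\nu}{2r_c\eta_s}.
\end{equation}
Here $\dot Y\simeq-\dot\eta=O(\nu^{3/4})$, while $\dot X=O(\nu)$ is negligible. The neglected term $v(1-\cos\vartheta)$ is $O(\nu^{3/2})$. The Fourier transform of $\sech^2t$ is $\pi\omega/\sinh(\pi\omega/2)$, so
\begin{equation}
\NN[(\sech^2t)']=\pi\!\int_0^\infty\!\frac{\omega^5\,d\omega}{\sinh^2(\pi\omega/2)}=\frac{480\,\zeta(5)}{\pi^5}.
\end{equation}
Multiplying by $9\eta_s^2\kappa^2$ and by $\pi/4v$ gives Eq.~(\ref{threshold}).

\subsubsection{Large radius}

For $R\to\infty$ at fixed $v/u_c$, we have $r_c-R\to0$. In the time $t\sqrt{v/R}$, Eq.~(\ref{newton}) becomes the equation of motion in Eq.~(\ref{large}). The loop leaves the positive root of $u_\infty=v$ and moves inwards. It turns back at finite $\eta$, because $u_\infty\to0$ as $\eta\to-\infty$.

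Hence $\eta=O(1)$ and $\vartheta\simeq\dot\eta/v=O(R^{-1/2})$, as assumed in Eq.~(\ref{newton}). Equation~(\ref{cart}) then gives $\dot X\to v-u_\infty=\eta''$ and $\dot Y\to0$. Since $\NN$ is unchanged by the stretching of time, the limit of $\sigma$ in Eq.~(\ref{large}) follows.

\section*{Mutual friction}

A normal fluid at rest relative to the pin adds $-\gamma\,\hat{\mathbf z}\times\dot\XX$ to Eq.~(\ref{eom}), to first order in $\gamma$. This contributes $-2\pi\gamma|\dot\XX|^2$ to $\dot H$. In a slow flow the window therefore widens by $\gamma a\int|Z'|^2d\tau$.

The integral is the circulation of the scaled velocity field around the loop, to which the uniform stream does not contribute. On the loop $Z=ie^{-3i\varphi}/(2\cos\varphi)$, so
\begin{equation}
\int|Z'|^2d\tau=12\int_{-\pi/3}^{\pi/3}\cos^2\!\varphi\,d\varphi=4\pi+3\sqrt3 .
\end{equation}

\end{document}
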